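\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ft}{\mathfrak t}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Embeddings of compact Sasakian manifolds\\[2mm]
into almost round spheres}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $W$ be a compact Sasakian manifold of dimension $2n+1$ whose Reeb flow generates a torus of dimension $r$. We prove that, after a transverse homothety, $W$ is a Sasakian submanifold of a Sasakian sphere in $\C^N$ which is $\e$-close to the round one in any given $C^m$ norm. In particular, the sphere can be chosen strictly convex, with curvature arbitrarily close to $1$. The least possible $N$ is of order
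\[
\e^{-(r-1)/2}\,(\log 1/\e)^{\,n-(r-1)/2}.
\]
The only exceptions are certain regular manifolds immersed in a round sphere, for which $N$ stays bounded.
\end{abstract}

\tableofcontents

\section{Introduction}

The round sphere is the basic example of a Sasakian manifold, and one would like to realize all the compact ones inside it. Ornea and Verbitsky \cite{OV} proved that every compact Sasakian manifold has a CR embedding, compatible with the Reeb fields, into \emph{some} Sasakian sphere with cone $\C^N\setminus0$. They also argued that this sphere has to vary with the manifold. Their construction controls neither its shape nor its dimension.

\medskip
How close to round can the ambient sphere be, and how many dimensions does this cost?
\medskip

Throughout, $W$ is a compact connected Sasakian manifold of dimension $2n+1\geq3$, with contact form $\eta$, Reeb field $\xi$ and Reeb flow $R_\tau$. The closure of the flow is a torus $T$. Its dimension $r\leq n+1$ is the {\bf rank} of $W$. The manifold is {\bf quasi-regular} if $r=1$, and {\bf regular} if moreover $T$ acts freely. We fix an integer $m\geq2$.

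\begin{definition}
For $w\in\R^N$, let $\xi_w$ be the generator of the flow $(z_j)\mapsto(e^{iw_j\tau}z_j)$ on $\C^N$. Let $u$ be a smooth real function on $\C^N\setminus0$, invariant under this flow and under multiplication by $\C^*$. The hypersurface
\[
S=\{z:\ |z|^2=e^{u(z)}\},
\]
with the vector field $\xi_w$, is an {\bf $\e$-round sphere} if $|w_j-1|\leq\e$ for all $j$, and the derivatives of $u$ of orders $0,\dots,m$ have operator norm at most $\e$ on the unit sphere.
\end{definition}

Let $\e$ be smaller than an absolute constant. The real Hessian of $|z|^2e^{-u}$ is $2\,\mathrm{Id}+O(\e)$, so $S$ is strictly convex. The flow $(z_j)\mapsto(e^{w_js}z_j)$ crosses $S$ transversally, once on each orbit. Hence $\xi_w$ is a transversal CR field, and it is the Reeb field of a Sasakian structure on $S$ with cone $\C^N\setminus0$ (see \cite{BG}). Under radial projection, the metric of $S$ is $O(\e)$-close to the round one in $C^{m-2}$. These estimates involve only operator norms, so they do not depend on $N$.

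A {\bf homothetic embedding} of {\bf scale} $k>0$ is a CR embedding $F:W\to S$ with $F_*\xi=k\xi_w$. It pulls the contact form of $S$ back to $k\eta$. Thus it is an isometric Sasakian embedding of the transverse homothety $(W,k\eta,\xi/k)$. Homothetic immersions are defined in the same way. We denote by $N(\e)$ the least $N$ such that $W$ has a homothetic embedding into an $\e$-round sphere in $\C^N$.

The homothety cannot be avoided in general.

\begin{claim}\label{scale}
There is $c=c(W)>0$ with the following property. If $F$ is a homothetic embedding of scale $k$ into an $\e$-round sphere, then either $k\geq c/\e$, or $W$ is regular, with period $\tau_0$, and all components of $F$ satisfy $\xi f=(2\pi i/\tau_0)f$.
\end{claim}

\begin{proof}
The components satisfy $\xi f_j=i\la_jf_j$ with $\la_j=kw_j$, so $|\la_a-\la_b|\leq2\e k$ for all $a,b$.

If $W$ is regular, the eigenvalues of the non-zero components lie in $(2\pi/\tau_0)\Z$. If two of them differ, then $2\e k\geq2\pi/\tau_0$. If they coincide, they equal $2\pi/\tau_0$, because $F$ is injective on Reeb orbits.

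Suppose that $W$ is not regular. Closed Reeb orbits always exist \cite{Ru}, so there are $x$ and $\tau_0>0$ with $R_{\tau_0}x=x$ and $R_{\tau_0}\neq\mathrm{id}$. Since $R_{\tau_0}$ is an isometry, its differential has an eigenvector $Z\in T^{1,0}_xW$ with eigenvalue $e^{i\theta}\neq1$. Choose $a,b$ with $f_a(x)\neq0$ and $Zf_b\neq0$. Then $e^{i\la_a\tau_0}=1$ and $e^{i\la_b\tau_0}=e^{i\theta}$, which bounds $|\la_a-\la_b|$ from below.
\end{proof}

Nor can one take $u=0$: most Sasakian structures are not induced by weighted spheres \cite{HHLa}. Loi and Placini \cite{LP}, and then Herrmann, Hsiao and Lamel \cite{HHLa}, showed that the induced structures are dense. The latter authors keep the Reeb field and use $O(k^{n+1})$ eigenfunctions with eigenvalues up to $k$. In both papers the manifold which gets embedded is a deformation of $W$.

For the given structure, Forn\ae ss \cite{Fo} constructed embeddings of strictly pseudoconvex boundaries into convex hypersurfaces, with no reference to a Reeb field. The closest result to ours is due to Herrmann, Hsiao, Marinescu and Shen \cite[Theorem 1.8]{HHMS}. They embed any compact embeddable strictly pseudoconvex CR manifold into a perturbed sphere. The perturbation is small in $C^0$, and in $C^1$ near the image, but the perturbed sphere is not shown to be Sasakian, or even pseudoconvex.

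We obtain Sasakian spheres which are almost round in every $C^m$ norm, and we determine the order of their dimension.

\begin{theorem}\label{main}
Let $W$ be a compact connected Sasakian manifold of dimension $2n+1\geq3$ and rank $r$, and put
\[
\mathcal N(\e)=\e^{-(r-1)/2}\,(\log1/\e)^{\,n-(r-1)/2}.
\]
There are constants $c,C>0$, depending on $W$ and $m$, with the following properties.
\begin{enumerate}
\item[(i)] For all small $\e$, $W$ has a homothetic embedding into an $\e$-round sphere, and $N(\e)\leq C\mathcal N(\e)$.
\item[(ii)] Either $N(\e)\geq c\,\mathcal N(\e)$ for all small $\e$, or $N(\e)$ is bounded. The second case occurs only if $W$ is regular and has a homothetic immersion into a round sphere.
\end{enumerate}
\end{theorem}

So a quasi-regular manifold needs only $O((\log1/\e)^n)$ dimensions. An irregular one needs a power of $1/\e$, and the exponent detects the rank. Submanifolds of round spheres obviously fall under the second case of (ii). For manifolds which are only immersed in a round sphere, we do not decide which case occurs. Taking $m=4$, we get the following.

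\begin{corollary}
Every compact Sasakian manifold is a Sasakian submanifold of a strictly convex Sasakian sphere in some $\C^N$. After a transverse homothety, the sectional curvatures of this sphere can be made arbitrarily close to $1$.
\end{corollary}

In Section \ref{embed} we reduce Theorem \ref{main}(i) to a statement on sums of squares, which is proved in Section \ref{squares}. Part (ii) is proved in Section \ref{lower}.

\section{Background on Sasakian manifolds and Szeg\H o kernels}

We collect the facts needed below; see \cite{BG} for the general theory. The letters $c,C$ denote positive constants. They may depend on $W$, $m$ and on auxiliary exponents, but not on $k$, $\e$, points or characters.

Let $\ft$ be the Lie algebra of $T$. We view the characters of $T$ as elements of $\ft^*$, so that $\chi(\exp v)=e^{i\langle\chi,v\rangle}$, and we put $\la_\chi=\langle\chi,\xi\rangle$.

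\begin{definition}
$V_\chi$ is the space of CR functions on $W$ with $f(tx)=\chi(t)f(x)$ for all $t\in T$.
\end{definition}

Every CR eigenfunction of $\xi$ lies in some $V_\chi$, since the flow is dense in $T$.

Let $\varrho$ be the radial coordinate on the K\"ahler cone of $W$, so that $W=\{\varrho=1\}$. Around each $x\in W$ the cone has holomorphic coordinates $(z,\zeta)\in\C^n\times\C$, centred at $x$, in which
\[
\varrho\,\partial_\varrho=\partial_{\operatorname{Re}\zeta},\quad
\xi=\partial_{\operatorname{Im}\zeta},\quad
\log\varrho=\operatorname{Re}\zeta+\tfrac12p(z),\quad p(z)=|z|^2+O(|z|^3).
\]
The charts can be chosen uniformly in $x$, with $p\geq0$ strictly plurisubharmonic. A function $f\in V_\chi$, with $\la=\la_\chi$, extends holomorphically to the cone as $\varrho^\la f=e^{\la\zeta}\tilde f(z)$. We denote the extension by $f$ as well. On $W$,
\begin{equation}\label{local}
|f|^2=e^{-\la p(z)}|\tilde f(z)|^2,\qquad\tilde f\text{ holomorphic}.
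\end{equation}
By the maximum principle, $f$ is constant unless $\la>0$. The mean value and Cauchy inequalities on the ball $|z|\leq c(1+\la)^{-1/2}$ give
\begin{equation}\label{sup}
\sup_W|f|^2\leq C(1+\la)^n\|f\|_{L^2}^2,\qquad
\|f\|_{C^j}\leq C_j(1+\la)^j\sup_W|f|.
\end{equation}
In particular $V_\chi$ is finite-dimensional, and $|\chi|\leq C(1+\la_\chi)$ when $V_\chi\neq0$. So there are $O(k^r)$ characters with $V_\chi\neq0$ and $\la_\chi\leq k$.

\begin{theorem}[\cite{OV}; {\cite[Theorem 1.7]{HHLi}}]
There is a CR embedding $q=(q_1,\dots,q_d):W\to\C^d$ whose components are eigenfunctions of $\xi$.
\end{theorem}

We fix such a $q$ and discard its constant components. Then $q_j\in V_{\chi_j}$ with $\alpha_j:=\la_{\chi_j}>0$. The map $q$ has no zeros, because $dq(\xi)\neq0$. The $\chi_j$ span $\ft^*$, because $T$ acts effectively. We set
\[
h=(1+|q|^2)^{-1}.
\]

The {\bf moment map} $\mu:W\to\ft^*$ is defined by $\langle\mu,v\rangle=\eta(v)$. It takes values in the hyperplane $\langle\cdot,\xi\rangle=1$, and we extend it to the cone as a function constant on rays. The action of $T$ on the cone extends to its complexification $T_\C$. For $v\in\ft$, let $e_v\in T_\C$ be the time one flow of $-Jv$. Then
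\begin{equation}\label{flow}
f(e_vy)=e^{\langle\chi,v\rangle}f(y)\quad(f\in V_\chi),\qquad
\frac{d}{ds}\log\varrho(e_{sv}y)=\langle\mu(e_{sv}y),v\rangle .
\end{equation}

\begin{lemma}\label{moment}
(a) For fixed $v\in\ft$, one has $|\langle\mu(x),v\rangle|\leq C|v_x|^2$ on $W$.

(b) The points with finite stabilizer form a dense open set $W^\circ$. At these points $\mu$ has rank $r-1$, and the $T_\C$-orbit has complex dimension $r$.
\end{lemma}

\begin{proof}
We have $d\langle\mu,v\rangle=-\iota_vd\eta$. So $\langle\mu,v\rangle$ vanishes to second order on the zero set of $v$. The length of a Killing field is at least a constant times the distance to its zero set, and (a) follows.

The density of $W^\circ$ is the principal orbit theorem. At $x\in W^\circ$, the form $\iota_vd\eta$ vanishes only for $v\in\R\xi$, which gives the rank. Since $\mu$ is $T$-invariant, the $T$-orbits are isotropic in the cone, and therefore totally real.
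\end{proof}

Let $dV$ be a $T$-invariant volume form, $K_\chi(x,y)$ the reproducing kernel of $V_\chi\subset L^2(dV)$, and $\Pi=\sum_\chi K_\chi$ the Szeg\H o kernel. The manifold $W$ is embeddable and bounds a strictly pseudoconvex domain in a complex manifold, so the theorem of Boutet de Monvel and Sj\"ostrand applies.

\begin{theorem}[\cite{BS}; see {\cite[\S1]{HHMS}} for the leading term]\label{BS}
The kernel $\Pi$ is smooth off the diagonal. Near the diagonal it equals, locally and modulo a smooth kernel,
\[
\int_0^\infty e^{i\omega\Psi(x,y)}\,\mathsf s(x,y,\omega)\,d\omega .
\]
Here $\Psi(x,x)=0$, $d_x\Psi(x,x)=\eta_x$, $\operatorname{Im}\Psi(x,y)\geq c\dist(x,y)^2$, and $\mathsf s\sim\sum_{j\geq0}\mathsf s_j\omega^{n-j}$ is a classical symbol. Its leading term is $\mathsf s_0(x,x)=c_n\,\eta\wedge(d\eta)^n/dV$, with $c_n>0$ a dimensional constant.
\end{theorem}

From now on $dV=c_nh^{-1}\,\eta\wedge(d\eta)^n$, so that $\mathsf s_0(x,x)=h(x)$.

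\section{The embedding theorem}\label{embed}

To put $W$ exactly on a sphere, we have to extend a small function from the image of $W$ to $\C^N$, with bounds independent of $N$. We arrange this by tensoring with the fixed map $(1,q)$, an operation familiar from proper maps between balls \cite{DA}. The other factor does not need to be an embedding. It is supplied by the following result.

\begin{theorem}\label{sos}
There are $B,C>0$ such that for every large real $k$ there is a map $H:W\to\C^{N_0}$ whose components lie in spaces $V_\chi$ with $|\la_\chi-k|\leq B$, and which satisfies
\[
\bigl\||H|^2-h\bigr\|_{C^m}\leq C/k,\qquad
N_0\leq Ck^{(r-1)/2}(\log k)^{\,n-(r-1)/2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $N=(d+1)N_0$ and
\[
F=(H,q_1H,\dots,q_dH):\ W\to(\C^{N_0})^{d+1}=\C^N .
\]
This CR map is equivariant for a diagonal action of $T$. The eigenvalues $\la_j$ of its components are $k+O(1)$. With $w_j=\la_j/k$ we have $F_*\xi=k\xi_w$ and $|w_j-1|\leq C/k$.

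Write $z=(z_0,\dots,z_d)$ with $z_j\in\C^{N_0}$. For $z_0\neq0$ put
\[
\pi(z)=|z_0|^{-2}\bigl(\langle z_1,z_0\rangle,\dots,\langle z_d,z_0\rangle\bigr)\in\C^d .
\]
The map $\pi$ is $\C^*$-invariant and $T$-equivariant, and $\pi\circ F=q$. In particular $F$ is an embedding.

The function $u_0=\log|F|^2=\log(|H|^2/h)$ is $T$-invariant, and $\|u_0\|_{C^m}\leq C/k$. Using a fixed invariant tubular neighbourhood of $q(W)$, extend $u_0\circ q^{-1}$ to a $T$-invariant function $\tilde u$ on $\C^d$ with $\|\tilde u\|_{C^m}\leq C/k$. Fix a smooth function $\kappa$ which vanishes near $0$ and equals $1$ on $[\min h,1]$, and set
\[
u(z)=\kappa\bigl(|z_0|^2/|z|^2\bigr)\,\tilde u(\pi(z)).
\]
Then $u$ is invariant under $\C^*$ and $T$. It is the composition of a fixed smooth expression, and of $\tilde u$, with the $d+2$ quadratic forms $|z|^2$, $|z_0|^2$, $\langle z_j,z_0\rangle$. These forms have norm at most $1$. Hence the derivatives of $u$ of order at most $m$ are $O(1/k)$ on the unit sphere, uniformly in $N$.

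On $F(W)$ we have $|z_0|^2/|z|^2=h$. Therefore $u\circ F=\log|F|^2$, that is, $F(W)\subset\{|z|^2=e^u\}$. Taking $k=C/\e$ with $C$ large makes this sphere $\e$-round and gives $N\leq C\mathcal N(\e)$.
\end{proof}

\begin{remark}
The torus was used only for equivariance. Let $X$ be any compact strictly pseudoconvex CR manifold with a CR embedding $q$ into $\C^d$. For a suitable volume form, \cite[Corollary 1.2]{HHMS} gives CR maps $H$ with $|H|^2\to h$ in $C^\infty$. The construction above then gives a CR embedding of $X$ into an $\e$-round sphere with $w=(1,\dots,1)$.
\end{remark}

\section{Sums of squares of CR eigenfunctions}\label{squares}

We first approximate $h$ using all the eigenfunctions in a spectral window of bounded width. Then we discard most of the characters, and most of the functions belonging to each remaining character. In this section $k$ is large and
\[
L=\log k,\qquad\delta=\sqrt{L/k}.
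\]

\subsection{A window of bounded width}

Fix an even function $\vartheta\in C^\infty_c(\R)$ with $\vartheta\geq0$ and $\int\vartheta=1$, and let $\Theta(\la)=\int\vartheta(s)e^{is\la}ds$. Put $\Theta_\chi=\Theta((\la_\chi-k)/\sqrt k)$ and
\begin{equation}\label{G}
G(x,y)=\sum_\chi\Theta_\chi K_\chi(x,y)
=\int\sqrt k\,\vartheta(\sqrt k\,\tau)\,e^{-ik\tau}\,\Pi(R_\tau x,y)\,d\tau .
\end{equation}
With $dt$ the Haar probability measure of $T$, we have
\begin{equation}\label{fourier}
\Theta_\chi K_\chi(x,y)=\int_TG(tx,y)\,\overline{\chi(t)}\,dt .
\end{equation}
We write $b_\chi(x)=\Theta_\chi K_\chi(x,x)$. The next estimate is a variant of the off-diagonal decay in \cite{HHMS}.

\begin{lemma}\label{decay}
One has $|G|\leq Ck^{n+1}$. For every $A$ there is $C_0$ such that $G(x,y)=O(k^{-A})$ when $\dist(x,y)\geq C_0\delta$.
\end{lemma}

\begin{proof}
Let $a(\tau)$ be supported in a small fixed interval around $0$, with $|a^{(j)}|\leq C_jk^{(j+1)/2}$. Consider $\int a(\tau)e^{-ik\tau}\Pi(R_\tau x,y)d\tau$. Integration by parts in $\tau$ shows that smooth kernels contribute $O(k^{-\infty})$. So we may assume that $x,y$ are close and apply Theorem \ref{BS}.

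The derivative $\partial_\tau\Psi(R_\tau x,y)$ is close to $1$. For $\omega\notin[k/2,2k]$, the $\tau$-derivative of the phase $\omega\Psi-k\tau$ therefore has modulus at least $c(\omega+k)$. Each integration by parts gains a factor $\sqrt k/(\omega+k)$. Modulo $O(k^{-\infty})$, our integral is thus
\begin{equation}\label{osc}
k\iint e^{ik(\omega\Psi(R_\tau x,y)-\tau)}\,a(\tau)\,\kappa_0(\omega)\,\mathsf s(R_\tau x,y,k\omega)\,d\omega\,d\tau,
\end{equation}
where $\kappa_0\in C_c^\infty(0,\infty)$ equals $1$ on $[1/2,2]$.

In \eqref{G} we have $\int|a|=1$, and $|\tau|\leq C/\sqrt k$ on the support of $a$. The lower bound for $\operatorname{Im}\Psi$ gives
\[
|G(x,y)|\leq Ck^{n+1}e^{-ck\dist(x,y)^2}+O(k^{-\infty}).\qedhere
\]
\end{proof}

In a narrow window, the times at which the Reeb flow nearly returns produce oscillating terms. We suppress them with a spline, following an idea used by Ross and Thomas for orbifolds \cite{RT}.

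\begin{lemma}\label{window}
For every integer $A\geq1$ there are a continuous, compactly supported function $\beta\geq0$ on $\R$ and functions $h_j\in C^\infty(W)$ such that, uniformly on $W$,
\[
k^{-n}\sum_\chi\beta(\la_\chi-k)\,b_\chi=h+\sum_{1\leq j<A}h_jk^{-j}+O(k^{-A}).
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the convolution of the uniform probability densities on the intervals $[-\alpha_j/2,\alpha_j/2]$, each taken $M=2A+4$ times. Its Fourier transform is
\[
\hat\beta(\tau)=\prod_{j=1}^d\Bigl(\frac{\sin(\alpha_j\tau/2)}{\alpha_j\tau/2}\Bigr)^M,
\]
and
\[
\sum_\chi\beta(\la_\chi-k)b_\chi(x)=\frac1{2\pi}\int\hat\beta(\tau)e^{-ik\tau}G(R_\tau x,x)\,d\tau .
\]
Split this integral with a cutoff $\psi(\tau)$ of small support, equal to $1$ near $0$.

Consider the part containing $1-\psi$. By Lemma \ref{decay}, the times with $\dist(R_\tau x,x)\geq C_0\delta$ contribute $O(k^{-A})$. For the other times, choose $j$ with $|q_j(x)|\geq c$. Then
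\[
|e^{i\alpha_j\tau}-1|\,|q_j(x)|=|q_j(R_\tau x)-q_j(x)|\leq C\delta,
\]
so $|\hat\beta(\tau)|\leq C\delta^M|\tau|^{-M}$. These times contribute $O(k^{n+1}\delta^M)=O(k^{n-A})$.

By \eqref{G}, the part containing $\psi$ equals $\int a(\tau)e^{-ik\tau}\Pi(R_\tau x,x)d\tau$, where
\[
a(\tau)=\frac1{2\pi}\int\vartheta(s)\,(\psi\hat\beta)(\tau-s/\sqrt k)\,ds .
\]
Since $\vartheta$ is even, $a$ has an expansion in $C^\infty$ in powers of $1/k$, and $a(0)=1/2\pi+O(1/k)$. Apply \eqref{osc} with $y=x$. We have $\Psi(R_\tau x,x)=\tau+O(\tau^2)$. So the phase has the single critical point $(\tau,\omega)=(0,1)$, with critical value $0$ and Hessian determinant $-1$. Stationary phase \cite[Theorem 7.7.5]{Ho} gives a uniform expansion in powers of $1/k$, with coefficients smooth in $x$. Its leading term is $k^n\mathsf s_0(x,x)=k^nh(x)$.
\end{proof}

For the next two subsections, fix $B>0$ and let
\[
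I=\{\chi:\ V_\chi\neq0,\ |\la_\chi-k|\leq B\}.
\]
Then $\#I=O(k^r)$, and $1/2\leq\Theta_\chi\leq1$ for $\chi\in I$.

\subsection{Reducing the number of characters}

\begin{proposition}\label{characters}
Let $A>0$, and let $\beta_\chi\geq0$, $\chi\in I$. There are numbers $c_\chi\geq0$, $\chi\in I$, at most $C(kL)^{(r-1)/2}$ of them non-zero, such that $\sum c_\chi=\sum\beta_\chi$ and
\[
\Bigl|\sum_{\chi\in I}(c_\chi-\beta_\chi)\,b_\chi(x)\Bigr|\leq Ck^{-A}\sum_{\chi\in I}\beta_\chi\qquad\text{for all }x\in W .
\]
\end{proposition}

\begin{proof}
We construct a space $\mathcal P$ of functions on $I$, of dimension at most $C(kL)^{(r-1)/2}$, with the following property: for each $x$, the function $\chi\mapsto b_\chi(x)$ is uniformly within $O(k^{-A})$ of an element of $\mathcal P$. This suffices. Indeed, by Carath\'eodory's theorem on convex cones, there is a non-negative measure $(c_\chi)$ with at most $2\dim\mathcal P+1$ atoms which has the same mass as $(\beta_\chi)$ and the same integrals on $\mathcal P$.

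\smallskip
\emph{Step 1: the type of a point.} Fix $x$. List the indices $j$ in decreasing order of $|q_j(x)|$, and keep an index when $\chi_j$ is not in the span of the preceding characters. This gives a basis $\chi_{j_1},\dots,\chi_{j_r}$ of $\ft^*$. Let $v_1,\dots,v_r$ be the dual basis, and put $y_l(\chi)=\langle\chi,v_l\rangle$.

Let $\sigma_l$ be the least number in $\{\delta,2\delta,4\delta,\dots\}$ which is at least $|q_{j_l}(x)|$. Then $\delta\leq\sigma_l\leq C$ and $\sigma_1\geq c$. By the choice of the basis,
\begin{equation}\label{greedy}
\langle\chi_j,v_l\rangle\neq0\quad\Longrightarrow\quad|q_j(x)|\leq\sigma_l .
\end{equation}
We call $(j_1,\dots,j_r;\sigma_2,\dots,\sigma_r)$ the type of $x$. Only finitely many bases occur, so the constants below are uniform.

\smallskip
\emph{Step 2: $b_\chi(x)$ is negligible outside a box.} For $|s|\leq1$, let $x_s\in W$ be the radial projection of $e_{sv_l}x$. By \eqref{flow}, $|q_j(x_s)|\leq C|q_j(x)|$. Since $q$ is an immersion, \eqref{greedy} shows that $v_l$ has length at most $C\sigma_l$ at $x_s$. Lemma \ref{moment}(a) and \eqref{flow} now give
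\[
|\log\varrho(e_{\pm v_l}x)|\leq C\sigma_l^2 .
\]
Evaluating $f\in V_\chi$ at $e_{\pm v_l}x$, we get $e^{|y_l(\chi)|}|f(x)|\leq e^{Ck\sigma_l^2}\sup_W|f|$. By \eqref{sup},
\[
b_\chi(x)\leq Ck^n\exp\bigl(Ck\sigma_l^2-2|y_l(\chi)|\bigr).
\]
We have $k\sigma_l^2\geq L$. Hence, for $C_1$ large, $b_\chi(x)=O(k^{-A})$ outside the set
\[
I'=\{\chi\in I:\ |y_l(\chi)|\leq C_1k\sigma_l^2\ \text{ for }l=2,\dots,r\},
\]
which depends only on the type of $x$.

\smallskip
\emph{Step 3: polynomial approximation on the box.} By \eqref{fourier} and Lemma \ref{decay},
\begin{equation}\label{band}
b_\chi(x)=\int_UG(tx,x)\overline{\chi(t)}\,dt+O(k^{-A}),\quad U=\{t:\dist(tx,x)\leq C_0\delta\}.
\end{equation}
For $t\in U$, write $\chi_{j_l}(t)=e^{i\theta_l}$ with $|\theta_l|\leq\pi$. Then $|\theta_l|\leq C\delta/\sigma_l$. This is trivial if $\sigma_l=\delta$. Otherwise $|q_{j_l}(x)|>\sigma_l/2$, and it follows from $|q_{j_l}(tx)-q_{j_l}(x)|\leq C\delta$.

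We have $t=\gamma\exp(\sum\theta_lv_l)$, with $\gamma$ in the finite group $\Gamma=\bigcap_l\ker\chi_{j_l}$. Eliminating $y_1$ by means of $\la_\chi=\sum_l\alpha_{j_l}y_l(\chi)$, we obtain
\[
\overline{\chi(t)}=\overline{\chi(\gamma)}\;e^{-i\theta_1'k}\;e^{-i\theta_1'(\la_\chi-k)}\prod_{l=2}^re^{-i\theta_l'y_l(\chi)},
\qquad|\theta'_l|\leq C\delta/\sigma_l,
\]
where $\theta'_1=\theta_1/\alpha_{j_1}$, and $\theta'_l=\theta_l-\alpha_{j_l}\theta'_1$ for $l\geq2$.

On $I'$ we have $|\theta_1'(\la_\chi-k)|\leq C\delta$. So $e^{-i\theta_1'(\la_\chi-k)}$ is within $O(k^{-A-n-1})$ of a Taylor polynomial of bounded degree. For $l\geq2$ we have $|\theta_l'y_l|\leq Ck\delta\sigma_l$ on $I'$, and $k\delta\sigma_l\geq L$. Recall that $|a|^D/D!\leq e^{-D}$ when $D\geq e^2|a|$. Hence $e^{-i\theta'_ly_l}$ is within $O(k^{-A-n-1})$ of a Taylor polynomial of degree at most $C_2k\delta\sigma_l$.

Insert these approximations in \eqref{band}, and use $|G|\leq Ck^{n+1}$ and Step 2. We find that $\chi\mapsto b_\chi(x)$ is within $O(k^{-A})$ of the span of the functions
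\[
\mathbf 1_{I'}(\chi)\,\overline{\chi(\gamma)}\,(\la_\chi-k)^{a_1}\prod_{l=2}^ry_l(\chi)^{a_l},
\qquad\gamma\in\Gamma,\quad a_1\leq C,\quad a_l\leq C_2k\delta\sigma_l .
\]
This span depends only on the type, and has dimension at most $C\prod_{l\geq2}k\delta\sigma_l$. Let $\mathcal P$ be the sum of these spaces over all types. The possible values of each $\sigma_l$ form a geometric progression with bounded sum. Therefore
\[
\dim\mathcal P\leq C(k\delta)^{r-1}=C(kL)^{(r-1)/2}.\qedhere
\]
\end{proof}

\subsection{Reducing the multiplicities}

Functions which are concentrated far from each other can be added without changing the sum of their squares by much. Colouring arguments based on this fact appear in \cite{Lo,Do}.

\begin{proposition}\label{mult}
Let $A>0$. For every $\chi\in I$ there are at most $CL^{n+1-r}$ functions $f_j\in V_\chi$ such that $\sum_j|f_j(x)|^2=K_\chi(x,x)+O(k^{-A})$ on $W$.
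\end{proposition}

\begin{proof}
Put $A'=A+2n+3$ and $\dist_T(x,y)=\min_{t\in T}\dist(tx,y)$. By \eqref{fourier} and Lemma \ref{decay}, there is $C_0$ such that $K_\chi(x,y)=O(k^{-A'})$ when $\dist_T(x,y)\geq C_0\delta$.

Choose a maximal set of points $x_\nu\in W^\circ$ with mutual $\dist_T$-distances at least $\delta$. There are $O(k^{n+1})$ of them. Since $W^\circ$ is dense, $W$ can be partitioned into Borel sets $Q_\nu\subset\{\dist_T(\cdot,x_\nu)\leq\delta\}$.

The number of centres within $\dist_T$-distance $2(C_0+1)\delta$ of a given one is bounded. To see this, move them by $T$ into an ordinary ball of that radius, where they remain $\delta$-separated, and compare volumes. So we can colour the indices with a bounded number of colours, in such a way that centres of the same colour are more than $2(C_0+1)\delta$ apart.

Diagonalize the Hermitian form $\int_{Q_\nu}|f|^2dV$ in an orthonormal basis $(\phi_{\nu,l})_l$ of $V_\chi$, with eigenvalues $\kappa_{\nu,1}\geq\kappa_{\nu,2}\geq\dots\geq0$. Put $f_{\nu,l}=\sqrt{\kappa_{\nu,l}}\,\phi_{\nu,l}$, and $f_{\nu,l}=0$ for $l>\dim V_\chi$. Then
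\[
E_\nu(x):=\sum_l|f_{\nu,l}(x)|^2=\int_{Q_\nu}|K_\chi(y,x)|^2dV(y).
\]
Consequently $\sum_\nu E_\nu(x)=K_\chi(x,x)=O(k^n)$, and
\begin{equation}\label{far}
E_\nu(x)=O(k^{-2A'})\quad\text{if }\dist_T(x,x_\nu)\geq(C_0+1)\delta .
\end{equation}

We show that few of the eigenvalues matter. By Lemma \ref{moment}(b), the $T_\C$-orbit of $x_\nu$ has a complex transversal of dimension $n+1-r$ in the cone. By equivariance, $f\in V_\chi$ vanishes to order $D$ at $x_\nu$ as soon as its restriction to the transversal does. This amounts to at most $M=D^{n+1-r}$ linear conditions.

Let $f$ satisfy these conditions, with $\|f\|_{L^2}=1$. In the chart centred at $x_\nu$, the ball of radius $\delta$ lies in a set $\{|z|\leq C_3\delta\}$. By \eqref{local} and \eqref{sup}, $|\tilde f|\leq k^{C_4}$ for $|z|\leq2C_3\delta$, with $C_4$ independent of $D$. The Schwarz lemma gives $|f|\leq2^{-D}k^{C_4}$ on the ball. Since $|f|$ is $T$-invariant, the same bound holds on $Q_\nu$. Take for $D$ the integer part of a large multiple of $L$. The min-max principle then gives $\kappa_{\nu,l}=O(k^{-2A'})$ for $l>M$. Hence
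\[
K_\chi(x,x)=\sum_\nu\sum_{l\leq M}|f_{\nu,l}(x)|^2+O(k^{2n+1-2A'}).
\]

For each colour and each $l\leq M$, form the sum of the $f_{\nu,l}$ over all $\nu$ of that colour. This gives $O(L^{n+1-r})$ elements of $V_\chi$. At a given point, by \eqref{far}, all the terms of such a sum except at most one are $O(k^{-A'})$, and that one is $O(k^{n/2})$. So the squared modulus of the sum differs from the sum of the squared moduli by $O(k^{2n+2-A'})$. Adding over the colours and over $l\leq M$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sos}}

Apply Lemma \ref{window} with $A=2m+n+3$, and choose $B$ so that $\beta$ is supported in $[-B,B]$. The numbers $\beta_\chi=\beta(\la_\chi-k)$, $\chi\in I$, have sum $O(k^r)$. Apply Propositions \ref{characters} and \ref{mult} with the exponent $A+r$. For each $\chi$ with $c_\chi\neq0$, multiply the functions given by Proposition \ref{mult} by $(k^{-n}c_\chi\Theta_\chi)^{1/2}$. Let $H$ have all these functions as its components. Their number is
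\[
N_0\leq C(kL)^{(r-1)/2}L^{n+1-r}=Ck^{(r-1)/2}L^{\,n-(r-1)/2},
\]
and the function
\[
E=|H|^2-h-\sum_{1\leq j<A}h_jk^{-j}
\]
satisfies $\|E\|_{C^0}=O(k^{-A})$.

In particular the components of $H$ are uniformly bounded. There are $O(k^{n+1})$ of them, so \eqref{sup} gives $\|E\|_{C^{2m}}=O(k^{2m+n+1})$. By the interpolation inequality,
\[
\|E\|_{C^m}^2\leq C\|E\|_{C^0}\|E\|_{C^{2m}}=O(k^{-2}).
\]
Therefore $\||H|^2-h\|_{C^m}=O(1/k)$. This proves Theorem \ref{sos}, and with it Theorem \ref{main}(i). \qed

\section{The lower bound for the dimension}\label{lower}

\subsection{Approximating the Gaussian by squares}

Calabi \cite{Ca} observed that $e^{|Z|^2}$ is not a finite sum of squared moduli of holomorphic functions, because its matrix of Taylor coefficients has infinite rank. We need a quantitative version.

\begin{lemma}\label{calabi}
There are $a\in(0,1)$ and $c>0$, depending only on $n$, with the following property. Let $\gamma>0$ be small, and let $R^2=a\log(1/\gamma)$. If $\Phi$ is a holomorphic map from the ball $\{|Z|<R\}\subset\C^n$ to $\C^M$, and
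\[
\bigl|e^{-|Z|^2}|\Phi(Z)|^2-1\bigr|\leq\gamma
\]
on this ball, then $M\geq cR^{2n}$.
\end{lemma}

\begin{proof}
The function
\[
E(Z,Z')=\langle\Phi(Z),\Phi(\overline{Z'})\rangle-e^{Z\cdot Z'}
\]
is holomorphic on the product of two balls, and is bounded there by $3e^{R^2}$. On the real form $\{Z'=\overline Z\}$ of $\C^{2n}$ it is bounded by $\gamma e^{R^2}$.

Write a point as $P_1+iP_2$, with $P_1,P_2$ in this real form. Apply the two constants theorem to $s\mapsto E(P_1+sP_2)$ on the half-disc $|s|\leq2$, $\operatorname{Im}s\geq0$. We get $b,b'\in(0,1)$, depending only on $n$, such that $|E|\leq3e^{R^2}\gamma^{b'}$ on the polydisc of radius $bR$. Take $a=b'/2$. The bound becomes $3\gamma^{b'/2}$.

Write $\Phi=\sum_\alpha\Phi_\alpha Z^\alpha/\sqrt{\alpha!}$, with $\Phi_\alpha\in\C^M$. If $|\alpha|\leq b^2R^2$, then $\sqrt{\alpha!}\leq(bR)^{|\alpha|}$. The Cauchy inequalities for $E$ therefore give
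\[
|\langle\Phi_\alpha,\Phi_{\alpha'}\rangle-\delta_{\alpha\alpha'}|\leq3\gamma^{b'/2}
\qquad\text{for }|\alpha|,|\alpha'|\leq b^2R^2 .
\]
The number of these multi-indices is comparable to $R^{2n}$, that is, to $(\log1/\gamma)^n$. For small $\gamma$, the Gram matrix of the $\Phi_\alpha$ is thus strictly diagonally dominant, and these vectors are linearly independent.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}

Suppose first that the second case of Claim \ref{scale} occurs for arbitrarily small $\e$. Then $W$ is regular, and the components of these embeddings lie in one fixed space $V_\chi$. Intersecting the sphere with the linear span of the image gives an $\e$-round sphere in a space of dimension at most $\dim V_\chi$. So $N(\e)$ is bounded. As $\e\to0$, the resulting maps form a bounded family in a finite-dimensional space, and a subsequence converges to a CR map into the round sphere. The limit pulls the contact form back to $\la_\chi\eta$, so it is a homothetic immersion.

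Otherwise, for all small $\e$, every homothetic embedding $F$ into an $\e$-round sphere in $\C^N$ has scale $k\geq c/\e$. Put
\[
\ell=\log(1/\e),\qquad\delta=\sqrt{\ell/k}\leq C\sqrt{\e\ell}.
\]
Let $f_j$ be the non-zero components of $F$. If $f_j\in V_\chi$, write $\la_j=\la_\chi$ and $\mu_j=\chi/\la_\chi$. We shall use only that
\[
|\la_j/k-1|\leq\e,\qquad\bigl||F|^2-1\bigr|\leq2\e .
\]

We first show that each $f_j$ is concentrated near a level set of the moment map:
\begin{equation}\label{conc}
\sum_{j:\ |\mu_j-\mu(x)|>C_5\delta}|f_j(x)|^2\leq C\e\qquad\text{for all }x\in W .
\end{equation}
Let $v\in\ft$ be a unit vector, and let $x'\in W$ be the radial projection of $e_{\delta v}x$. By \eqref{flow}, $\log\varrho(e_{\delta v}x)\leq\delta\langle\mu(x),v\rangle+C_6\delta^2$. Hence
\[
|f_j(x')|^2\geq|f_j(x)|^2\exp\Bigl(2\la_j\bigl(\delta\langle\mu_j-\mu(x),v\rangle-C_6\delta^2\bigr)\Bigr).
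\]
If $\langle\mu_j-\mu(x),v\rangle\geq(C_6+1)\delta$, the exponential is at least $e^{k\delta^2}=1/\e$. Since $|F(x')|^2\leq2$, these indices contribute at most $2\e$ to $|F(x)|^2$. Letting $\pm v$ run through an orthonormal basis gives \eqref{conc}.

Now fix $x_0\in W$, and use the chart centred at $x_0$. Let
\[
J(x_0)=\{j:\ |\mu_j-\mu(x_0)|\leq C_7\delta\}.
\]
For $C_7$ large, \eqref{conc} and the Lipschitz continuity of $\mu$ give
\[
\sum_{j\in J(x_0)}|f_j|^2=1+O(\e)\qquad\text{for }|z|\leq\delta .
\]
In the same region, with $Z=\sqrt k\,z$,
\[
\la_jp(z)=|Z|^2+O(\e\ell+k\delta^3)=|Z|^2+O(\e^{1/2}\ell^{3/2}).
\]
By \eqref{local}, the holomorphic map $\Phi(Z)=(\tilde f_j(Z/\sqrt k))_{j\in J(x_0)}$ satisfies
\[
\bigl|e^{-|Z|^2}|\Phi(Z)|^2-1\bigr|\leq\e^{1/3}\qquad\text{for }|Z|^2\leq\ell,
\]
once $\e$ is small. Lemma \ref{calabi}, with $\gamma=\e^{1/3}$, gives $\#J(x_0)\geq c\ell^n$.

By Lemma \ref{moment}(b), $\mu(W)$ contains a ball of dimension $r-1$. So there are at least $c\delta^{-(r-1)}$ points of $W$ whose images under $\mu$ are $3C_7\delta$-separated. The corresponding sets $J(x_0)$ are disjoint, and therefore
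\[
N\geq c\,\ell^n\,(k/\ell)^{(r-1)/2}\geq c\,\e^{-(r-1)/2}\,\ell^{\,n-(r-1)/2}.
\]
This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The lower bound uses only $\sup|u|\leq\e$ and $|w_j-1|\leq\e$. Thus closeness to the round sphere in $C^m$ costs no more than closeness in $C^0$, up to a constant factor in the dimension.
\end{remark}

\end{document}
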